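\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cv}{\mathbb{C}_v}
\newcommand{\PCv}{\mathbb{P}^1(\Cv)}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\an}{\textup{an}}
\newcommand{\ABerk}{\mathbb{A}^1_{\an}}
\newcommand{\PBerk}{\mathbb{P}^1_{\an}}
\newcommand{\DBerk}{D_{\an}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\Ff}{\mathcal{F}_{\an,f}}
\newcommand{\Jf}{\mathcal{J}_{\an,f}}
\newcommand{\Jg}{\mathcal{J}_{\an,g}}
\newcommand{\nat}{\natural}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PGL}{PGL}
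\DeclareMathOperator{\Rat}{Rat}

\begin{document}

\title[J-stability via itineraries]{Non-archimedean J-stability via itineraries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benedetto and Lee proved that a non-archimedean rational function is $J$-stable
whenever the spherical derivatives of its iterates have a common positive lower
bound on its Berkovich Julia set. We give a short proof of their theorem, in which
the conjugacy pairs off the points that have the same itinerary in one fixed partition.
\end{abstract}

\maketitle

\section{Introduction}

The symbols below keep the same meaning in every section.

\begin{tabbing}
\hspace{5mm} \= \hspace{22mm} \= \kill
\> $\Cv$ \> a complete, algebraically closed field of characteristic zero, \\
\> \> with nontrivial non-archimedean absolute value $|\cdot|$. \\
\> $\PBerk$ \> the Berkovich projective line over $\Cv$. \\
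\> $\Rat_d(\Cv)$ \> the rational functions of degree $d$ over $\Cv$, topologized \\
\> \> through their coefficients as a subset of $\mathbb{P}^{2d+1}(\Cv)$. \\
\> $\NN$, $\NN_0$ \> the positive and the nonnegative integers.
\end{tabbing}

A rational function $f$ is called $J$-stable if a small change in its coefficients
does not alter the topological dynamics of the iterates $f^n$ on the Julia set.
The notion comes from the work of Ma\~n\'e, Sad, and Sullivan \cite{MSS83} over $\mathbb{C}$.
Over $\Cv$, Lee \cite{Lee15,Lee19} established $J$-stability on the classical Julia set
for expanding maps. For families over a Berkovich parameter space,
T.~Silverman \cite{Sil17} studied analytic motions of Julia sets, and
Roy \cite{Roy26} studied their continuous variation.
Benedetto and Lee \cite[Theorem~1.1]{BL22} replaced expansion by a lower bound on the
spherical derivatives $(f^n)^{\nat}$, and obtained a conjugacy on the whole
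Berkovich Julia set $\Jf$. Their result is the subject of this paper.

\begin{theorem}[Benedetto--Lee]\label{MAIN}
Let $d\geq 2$ and $f\in\Rat_d(\Cv)$. Assume that, for some $\delta>0$,
\begin{equation}\label{eq:hyp}
(f^n)^{\nat}(\zeta)\geq\delta \quad\text{whenever } \zeta\in\Jf \text{ and } n\in\NN.
\end{equation}
Then one can find a neighborhood $W$ of $f$ in $\Rat_d(\Cv)$, an open set
$U\subseteq\PBerk$ with $\Jf\cap\PCv\subseteq U$, and homeomorphisms
$h_g:\PBerk\to\PBerk$ for $g\in W$, such that
\begin{enumerate}
\item $h_g$ restricts to an isometry of $\PCv$,
\item $h_g$ fixes each point outside $U$,
\item $h_g\circ f=g\circ h_g$ on $U\cup\Jf$, and
\item $(g,\zeta)\mapsto h_g(\zeta)$ is continuous on $W\times\PBerk$.
\end{enumerate}
\end{theorem}

We also recover the equality $h_g(\Jf)=\Jg$, which \cite{BL22} obtains in the course
of its proof, and we get a Lipschitz bound~\eqref{eq:lip} for the dependence of $h_g$ on $g$.

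The proof in \cite{BL22} builds a scale adapted to $f$, and from it a nested sequence of
backward invariant unions of disks of varying radii. It determines their intersection,
defines a partial conjugacy on each of them, glues these maps, and then checks
case by case that the limit is an isometry and a homeomorphism.

None of those constructions is needed here. We take $U$ to be the union of the disks of one
small radius that meet $\Jf$, and we ask for no invariance of $U$. The \emph{itinerary}
of a point lists the disks that its orbit visits and, if the orbit leaves $U$, ends with the
exact point where it first lands outside. Distances between points can be read from their
itineraries by a formula that is the same for all maps near $f$, and all these maps have the
same itineraries. Matching itineraries is therefore at once a bijective isometry, a conjugacy on $U$,
and the identity off $U$. This takes place in $\Cv$; the passage to $\PBerk$ is formal,
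because every bijective isometry of $\Cv$ extends.
The main dynamical input is Lemma~\ref{lem:grow}: a small disk meeting $\Jf$ must
eventually double in radius, and until it does, $f$ and its perturbations move it in the same way.

Several ingredients have earlier sources. The distance formula~\eqref{eq:dist} is the one
used by Fan, Liao, Wang, and Zhou \cite{FLWZ07} to code $p$-adic weak repellers. There the disks
are finite in number and none is contracted; we drop both conditions and code the escaping points too.
Neighborhoods of fixed radius and pullback by inverse branches appear in \cite{Lee15} for
expanding maps, and the growth of disks meeting $\Jf$ is also used in \cite[Lemma~5.4]{BL22}.
Deducing stability from shadowing is a classical idea; see \cite{Wal78}, and \cite{BCM20} for
$p$-adic versions. Benedetto and DeMarco have lectured on critical points and
$J$-stability \cite{BD26}; I have not seen their arguments and claim no comparison with them.

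Section~\ref{sec:prelim} lists the standard facts that we assume, and
Section~\ref{sec:sph} restates~\eqref{eq:hyp} in an affine coordinate.
Section~\ref{sec:basic} contains two elementary lemmas, and Section~\ref{sec:tech}
treats itineraries. We prove Theorem~\ref{MAIN} in Section~\ref{sec:main},
using no result of \cite{BL22}, and end with an example in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

For the background collected here, see \cite[Chapters~1, 2, 9, 10]{BR10} or
\cite[Chapters~3, 5--8]{Ben19}. We write $D(a,s)$ and $\Dbar(a,s)$ for the open and
closed disks in $\Cv$ with center $a$ and radius $s>0$, and $\calO:=\Dbar(0,1)$.

\subsection{The chordal metric}
Distances on $\PCv$ are measured by
\[ \rho(x,y)=\frac{|x-y|}{\max\{1,|x|\}\max\{1,|y|\}},
\qquad \rho(x,\infty)=\frac{1}{\max\{1,|x|\}} \qquad (x,y\in\Cv). \]
The group $\PGL(2,\calO)$ preserves $\rho$ and is transitive on $\PCv$.

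\subsection{The Berkovich projective line}\label{sec:berk}
A point $\zeta$ of $\ABerk$ is a multiplicative seminorm $\|\cdot\|_\zeta$ on $\Cv[z]$
extending $|\cdot|$. The space $\PBerk=\ABerk\cup\{\infty\}$ is compact and Hausdorff,
and the set $\PCv$ of type~I points is dense in it. For $a\in\Cv$, put
\[ |\zeta-a|:=\|z-a\|_\zeta, \qquad |\infty-a|:=\infty, \qquad |\zeta|:=|\zeta-0| . \]
The functions $\zeta\mapsto|\zeta-a|$ map $\PBerk$ continuously to $[0,\infty]$.
They separate points, since polynomials split into linear factors. By compactness they
define the topology: a map into $\PBerk$ is continuous as soon as its composition with each of them is.
The ultrametric inequality gives
\begin{equation}\label{eq:isos}
|a-b|<|\zeta-a| \quad\Longrightarrow\quad |\zeta-b|=|\zeta-a| .
\end{equation}
For $\zeta\in\ABerk$, the number $\diam(\zeta):=\inf_{a\in\Cv}|\zeta-a|$ vanishes exactly
when $\zeta$ is of type~I.

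For any decreasing sequence of closed disks $\Dbar(a_i,s_i)$, the sup-norms on these disks
converge to a point $\zeta\in\ABerk$, and by Berkovich's classification every point
of $\ABerk$ arises in this way. In particular,
\begin{equation}\label{eq:nested}
|\zeta-a|=\lim_{i\to\infty}\max\{|a_i-a|,s_i\}.
\end{equation}
The points of type~II are the sup-norms on closed disks with radius in $|\Cv^\times|$.

\subsection{Disks and similarities}
From now on, the unqualified word \emph{disk} means an open set
$\DBerk(a,s):=\{\zeta : |\zeta-a|<s\}$. Any of its type~I points serves as a center.
If two disks meet, then one of larger or equal radius contains the other.

A nonconstant $\phi\in\Cv(z)$ acts continuously on $\PBerk$, preserving types, with
$|\phi(\zeta)-a|=\|\phi-a\|_\zeta$. If $\phi$ has no pole in $D(a,s)$, then for some $t>0$
it maps $D(a,s)$ onto $D(\phi(a),t)$ and $\DBerk(a,s)$ onto $\DBerk(\phi(a),t)$.

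We call $\phi$ a \emph{similarity of ratio $\lambda>0$} on $D=\DBerk(a,s)$ if it has no pole there and
\[ |\phi(x)-\phi(y)|=\lambda|x-y| \quad\text{for all } x,y\in D(a,s). \]
In that case $t=\lambda s$, and $|\phi'|=\lambda$ on $D(a,s)$. By density we also have
$|\phi(\zeta)-\phi(y)|=\lambda|\zeta-y|$ for $\zeta\in D$ and $y\in D(a,s)$.
The infimum over $y$ gives
\begin{equation}\label{eq:simdiam}
\diam(\phi(\zeta))=\lambda\diam(\zeta) \quad\text{for all } \zeta\in D.
\end{equation}

\subsection{Dynamics on the Berkovich line}
Let $\deg f\geq 2$. A point belongs to the Fatou set $\Ff$ if it has a neighborhood
whose forward images together miss infinitely many points of $\PBerk$;
otherwise it belongs to the Julia set $\Jf$. The Fatou set is open and nonempty.
The Julia set is compact, and $f^{-1}(\Jf)=\Jf=f(\Jf)$.

\section{The spherical derivative}\label{sec:sph}

The metric $\rho$ extends to the spherical kernel $\|\cdot,\cdot\|$ on $\PBerk$.
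This kernel is $\PGL(2,\calO)$-invariant and continuous in each variable, and
$\|\zeta,\zeta\|=\diam(\zeta)/\max\{1,|\zeta|\}^2$ on $\ABerk$; see \cite[Section~4.3]{BR10}.
The spherical derivative of a nonconstant $\phi\in\Cv(z)$ is defined by
\[ \phi^{\nat}(\zeta):=\lim_{\xi\to\zeta}\frac{\|\phi(\zeta),\phi(\xi)\|}{\|\zeta,\xi\|}. \]
At a type~I point we may take the limit through type~I points, and at any other point we may
substitute $\xi=\zeta$. Thus, when $\zeta$ and $\phi(\zeta)$ differ from $\infty$,
\begin{equation}\label{eq:sph}
\phi^{\nat}(\zeta)=\frac{\max\{1,|\zeta|\}^2}{\max\{1,|\phi(\zeta)|\}^2}\cdot
\begin{cases}
|\phi'(\zeta)| & \text{if } \zeta\in\Cv,\\
\diam(\phi(\zeta))/\diam(\zeta) & \text{otherwise.}
\end{cases}
\end{equation}

Let $f$ be as in Theorem~\ref{MAIN}. Conjugation by $\PGL(2,\calO)$ affects neither the
hypothesis nor the conclusion, and $\Ff$ contains a type~I point. Through the end of
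Section~\ref{sec:main}, we therefore assume that $\infty\in\Ff$.
Fix $R\geq 1$ with $|\zeta|\leq R$ on $\Jf$, and \emph{replace $\delta$ by $\min\{1,\delta/R^2\}$}.

\begin{lemma}\label{lem:affine}
With these conventions, the following statements hold for all $n\in\NN$.
\begin{enumerate}
\item No pole or critical point of $f$ lies in $\Jf$.
\item $\diam(f^n(\zeta))\geq\delta\diam(\zeta)$ for all $\zeta\in\Jf$.
\item If $f^n$ is a similarity on a disk meeting $\Jf$, then its ratio is at least $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi=f^n$ and $\zeta\in\Jf$, the first factor in~\eqref{eq:sph} is at most $R^2$, so the
second is at least the new $\delta$. This gives~(b), excludes critical points from $\Jf$,
and, with~\eqref{eq:simdiam}, gives~(c). The poles lie in $\Ff$ because $\infty$ does.
\end{proof}

\section{Basic Lemmas}\label{sec:basic}

Let $P$ be the finite set of poles and critical points of $f$ in $\Cv$. Choose $0<\epsilon\leq 1$
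with $\DBerk(c,\epsilon)\subseteq\Ff$ for all $c\in P$, and set
\[ X:=\big\{\zeta : |\zeta|\leq R, \text{ and } |\zeta-c|\geq\epsilon \text{ for all } c\in P\big\},
\qquad \|\phi\|_X:=\sup_{\zeta\in X}\|\phi\|_\zeta . \]
Then $X$ contains $\Jf$, as well as every disk of radius at most $\epsilon$ that meets $\Jf$.

\begin{lemma}\label{lem:local}
There are a radius $0<r\leq\epsilon/2$ and an open neighborhood $W$ of $f$ in $\Rat_d(\Cv)$
with the following properties.
\begin{enumerate}
\item If $D$ is a disk of radius at most $2r$ meeting $\Jf$, then all $g\in W$ are
similarities on $D$, with a common ratio $\lambda(D)$.
\item For each $g\in W$, we have $\|g-f\|_X<\delta^2 r$, and $\|q-g\|_X\to 0$ as $q\to g$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)}. For $g$ near $f$, write $g=F_g/G_g$ in lowest terms, with coefficients
depending continuously on $g$. Consider the polynomial
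\[ H_g(z,w):=\frac{F_g(z)G_g(w)-F_g(w)G_g(z)}{z-w}. \]
The nonzero polynomials $G_f(z)$ and $H_f(z,z)=f'(z)G_f(z)^2$ have all their roots in $P$.
Factoring them, we find $\mu>0$ such that both have seminorm at least $\mu$ everywhere on $X$.
On a bounded set, a polynomial is uniformly continuous, and a small change of its coefficients
changes its values by a uniformly small amount. So for $r$ and $W$ small enough,
\[ |G_g(x)-G_f(a)|<\mu \quad\text{and}\quad |H_g(x,y)-H_f(a,a)|<\mu \]
whenever $g\in W$, $|a|\leq R$, and $x,y\in D(a,2r)$.
Let $a$ be a center of $D$, so that $a\in X$. For all $x,y\in D\cap\Cv$ we get
$|G_g(x)|=|G_f(a)|>0$ and $|H_g(x,y)|=|H_f(a,a)|>0$. Hence
\[ |g(x)-g(y)|=\frac{|H_g(x,y)|}{|G_g(x)G_g(y)|}\,|x-y|=|f'(a)|\,|x-y| . \]

\textbf{(b)}. Shrink $W$ so that $\|G_g-G_f\|_X<\mu$ for $g\in W$. Then $\|G_g\|_\zeta\geq\mu$ on $X$, and
\[ \|q-g\|_X\leq\mu^{-2}\|F_qG_g-F_gG_q\|_X\longrightarrow 0 \quad\text{as } q\to g. \]
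The case $g=f$ lets us shrink $W$ once more to obtain the bound $\delta^2r$.
\end{proof}

\begin{lemma}\label{lem:extend}
Every bijective isometry $h$ of $(\Cv,|\cdot|)$ extends to a homeomorphism of $\PBerk$ satisfying
\begin{equation}\label{eq:extend}
|h(\zeta)-a|=|\zeta-h^{-1}(a)| \quad\text{for all } \zeta\in\PBerk \text{ and } a\in\Cv .
\end{equation}
\end{lemma}

\begin{proof}
Put $h(\infty):=\infty$. If $\zeta\in\ABerk$ is given by the decreasing sequence $\Dbar(a_i,s_i)$,
let $h(\zeta)$ be given by the decreasing sequence $\Dbar(h(a_i),s_i)$.
Then~\eqref{eq:extend} follows from~\eqref{eq:nested}. By Section~\ref{sec:berk}, this identity shows that
$h(\zeta)$ is independent of the chosen sequence, that it has the original value when $\zeta\in\Cv$, and that
$h$ is continuous. The same construction for $h^{-1}$ supplies a continuous inverse.
\end{proof}

\section{Technical Lemmas}\label{sec:tech}

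Fix $r$ and $W$ as in Lemma~\ref{lem:local}, and let
\[ U:=\text{the union of all disks of radius $r$ that meet } \Jf . \]
This set is open (possibly empty), and $\Jf\cap\PCv\subseteq U\subseteq X$.
No map in $W$ has a pole in $U$.

\begin{lemma}\label{lem:grow}
Let $g\in W$ and $x\in U\cap\Cv$.
\begin{enumerate}
\item If $n\in\NN$ and $g^k(x)\in U$ for $0\leq k<n$, then $|(g^n)'(x)|\geq\delta$.
\item If $g^k(x)\in U$ for all $k\in\NN_0$, then $|(g^n)'(x)|\to\infty$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the sets $D_k:=f^k(\DBerk(x,r))$ meets $\Jf$. As long as $D_0,\ldots,D_{k-1}$ are disks of
radius at most $2r$, the map $f^k$ is a similarity on $D_0$, so $D_k$ is a disk, and its radius $r_k$
is at least $\delta r$ by Lemma~\ref{lem:affine}(c).
If this went on forever, every $D_k$ would lie in $X$, and $D_0$ would lie in $\Ff$.
Hence there is a first index $m=m(x)\geq 1$ with $r_m>2r$.

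For $k<m$, Lemma~\ref{lem:local} shows that $g(D_k)$ and $f(D_k)$ are disks of the same radius
$r_{k+1}\geq\delta r$, with centers less than $\delta^2r$ apart. Thus $g(D_k)=D_{k+1}$.
It follows that $|(g^k)'(x)|=r_k/r$ for $k\leq m$, and so
\begin{equation}\label{eq:block}
|(g^k)'(x)|\geq\delta \quad\text{for } 1\leq k\leq m(x), \qquad\text{and}\qquad |(g^{m(x)})'(x)|>2 .
\end{equation}

Now cut the orbit into blocks: put $n_0:=0$, and $n_{j+1}:=n_j+m(g^{n_j}(x))$ as long as $g^{n_j}(x)\in U$.
For $n$ as in~(a), there is a $j$ with $n_j<n\leq n_{j+1}$. Applying~\eqref{eq:block} to each block gives
$|(g^n)'(x)|\geq 2^j\delta$. This proves~(a), and also~(b), where $j\to\infty$ with $n$.
\end{proof}

\begin{definition}
Partition $\Cv$ into \emph{cells} of two kinds: the sets $D(a,r)$ for $a\in U\cap\Cv$, and the
singletons $\{a\}$ for $a\in\Cv\smallsetminus U$. For $g\in W$ and $x\in\Cv$, the \emph{itinerary}
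\[ I_g(x)=(C_0,C_1,C_2,\ldots) \]
is the sequence of cells with $g^k(x)\in C_k$. It ends with the first singleton if there is one,
and is infinite otherwise.
\end{definition}

For a cell $C=D(a,r)$, write $\lambda(C):=\lambda(\DBerk(a,r))$. For distinct cells $C$ and $C'$, the
ultrametric inequality shows that $|x-x'|$ has the same value for all $x\in C$ and $x'\in C'$; call it $\dist(C,C')$.
The cells and these numbers do not depend on $g$.

\begin{lemma}\label{lem:dist}
For each $g\in W$, the map $I_g$ is injective. If $x\neq x'$ have itineraries $(C_k)$ and $(C'_k)$,
then there is a first index $n$ with $C_n\neq C'_n$, and
\begin{equation}\label{eq:dist}
|x-x'|=\frac{\dist(C_n,C'_n)}{\lambda(C_0)\cdots\lambda(C_{n-1})} .
\end{equation}
\end{lemma}

\begin{proof}
If the itineraries of two points $x,x'$ begin with the same non-singleton cells $C_0,\ldots,C_{n-1}$, then
Lemma~\ref{lem:local}(a) gives
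\begin{equation}\label{eq:scale}
|g^n(x)-g^n(x')|=\lambda(C_0)\cdots\lambda(C_{n-1})\,|x-x'|=|(g^n)'(x)|\,|x-x'| .
\end{equation}
Suppose that $I_g(x)=I_g(x')$. If this sequence ends at index $n$, then the left side is zero.
If it is infinite, then the left side is less than $r$ for all $n$, while $|(g^n)'(x)|\to\infty$ by
Lemma~\ref{lem:grow}(b). In both cases $x=x'$.

An itinerary ends precisely when it reaches a singleton, so none is a proper initial segment of another.
Distinct itineraries therefore differ at a first index $n$, and there~\eqref{eq:scale} becomes~\eqref{eq:dist}.
\end{proof}

\begin{lemma}\label{lem:shadow}
For all $g,q\in W$ and $x\in\Cv$, there is a point $y\in\Cv$ with
\[ I_q(y)=I_g(x) \qquad\text{and}\qquad |y-x|\leq\delta^{-1}\|g-q\|_X . \]
\end{lemma}

\begin{proof}
Write $\eta:=\|g-q\|_X<\delta^2r$, $x_k:=g^k(x)$, and $I_g(x)=(C_k)$.
Fix $n\in\NN_0$ for which $C_n$ is defined, so that $x_0,\ldots,x_{n-1}\in U$.
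Put $e_n:=0$, and for $k=n-1,\ldots,0$ put
\[ \lambda_k:=\lambda(C_k)=|g'(x_k)| \qquad\text{and}\qquad e_k:=\max\{\eta,e_{k+1}\}/\lambda_k . \]
Unwinding the recursion and applying Lemma~\ref{lem:grow}(a) at $x_k$, we find
\[ e_k=\max_{k<j\leq n}\frac{\eta}{\lambda_k\cdots\lambda_{j-1}}\leq\frac{\eta}{\delta}<r . \]

Starting from $y_n:=x_n$, we choose successive $q$-preimages $y_k$ with $|y_k-x_k|\leq e_k$.
Given $y_{k+1}$, we have
\[ |y_{k+1}-q(x_k)|\leq\max\big\{|y_{k+1}-x_{k+1}|,\,|g(x_k)-q(x_k)|\big\}\leq\lambda_ke_k<\lambda_kr . \]
Since $q$ maps $C_k=D(x_k,r)$ onto $D(q(x_k),\lambda_kr)$ as a similarity, there is
$y_k\in C_k$ with $q(y_k)=y_{k+1}$ and $|y_k-x_k|\leq e_k$.
The resulting point $w_n:=y_0$ satisfies $|w_n-x|\leq\eta/\delta$, and $I_q(w_n)$ begins with $C_0,\ldots,C_n$.

If $I_g(x)$ ends at index $n$, take $y:=w_n$. If it is infinite, then~\eqref{eq:scale} for $q$ gives
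$|w_\ell-w_n|<r/(\lambda_0\cdots\lambda_{n-1})$ for all $\ell\geq n$.
By Lemma~\ref{lem:grow}(b), the sequence $(w_n)$ is Cauchy. Its limit $y$ satisfies $|y-x|\leq\eta/\delta$,
and $q^k(y)=\lim_n q^k(w_n)\in C_k$ for every $k$, because cells are closed in $\PCv$.
\end{proof}

\section{Proof of Theorem~\ref{MAIN}}\label{sec:main}

Step~1 defines $h_g$ and proves~(a). Steps~2 and~3 prove~(b) and~(c), and Step~4 proves~(d).

\begin{proof}[Proof of Theorem~\ref{MAIN}]
\textbf{Step 1}. By Lemmas~\ref{lem:dist} and~\ref{lem:shadow}, the maps $I_g$ for $g\in W$ are injective
and all have the same image. Hence
\[ h_g:=I_g^{-1}\circ I_f \]
is a bijection of $\Cv$. It is an isometry for $|\cdot|$, because the right side of~\eqref{eq:dist} depends
only on the two itineraries. Since $I_q(h_q(x))=I_g(h_g(x))$, the same two lemmas give
\begin{equation}\label{eq:lip}
|h_q(x)-h_g(x)|\leq\delta^{-1}\|q-g\|_X \quad\text{for all } g,q\in W \text{ and } x\in\Cv .
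\end{equation}
As $h_f$ is the identity, it follows that
\begin{equation}\label{eq:move}
|h_g(a)-a|<\delta r \quad\text{and}\quad |h_g^{-1}(a)-a|<\delta r \quad\text{for all } a\in\Cv .
\end{equation}
Extend $h_g$ to a homeomorphism of $\PBerk$ by Lemma~\ref{lem:extend}.
Because $\delta r<1$, we have $\max\{1,|h_g(a)|\}=\max\{1,|a|\}$. So $h_g$ also preserves $\rho$, which proves~(a).

\medskip

\textbf{Step 2}. Let $\zeta\notin U$ and $a\in\Cv$. We claim that $|\zeta-h_g^{-1}(a)|=|\zeta-a|$.
If $a\notin U$, then $I_f(a)=(\{a\})=I_g(a)$, so $h_g^{-1}(a)=a$.
If $a\in U$, then $\DBerk(a,r)\subseteq U$, so $|\zeta-a|\geq r$, and the claim follows
from~\eqref{eq:move} and~\eqref{eq:isos}. By~\eqref{eq:extend}, we conclude that $h_g(\zeta)=\zeta$, which proves~(b).

\medskip

\textbf{Step 3}. For $x\in U\cap\Cv$, deleting the first term of $I_f(x)=I_g(h_g(x))$ leaves
$I_f(f(x))=I_g(g(h_g(x)))$. That is, $h_g(f(x))=g(h_g(x))$.
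Type~I points are dense in the open set $U$, so $h_g\circ f=g\circ h_g$ on $U$ by continuity.

Now let $\zeta\in\Jf\smallsetminus U$. No disk of radius $r$ contains $\zeta$, so $\diam(\zeta)\geq r$.
By Lemmas~\ref{lem:affine}(b) and~\ref{lem:local}(b), every $a\in\Cv$ satisfies
\begin{equation}\label{eq:big}
|f(\zeta)-a|\geq\diam(f(\zeta))\geq\delta r>\|g-f\|_\zeta .
\end{equation}
Hence $\|g-a\|_\zeta=\|f-a\|_\zeta$ for all $a$, which means that $g(\zeta)=f(\zeta)$.
Likewise, \eqref{eq:big}, \eqref{eq:move}, and~\eqref{eq:isos} give $|f(\zeta)-h_g^{-1}(a)|=|f(\zeta)-a|$
for all $a$, which means that $h_g$ fixes $f(\zeta)$. Together with~(b), this yields
\[ h_g(f(\zeta))=f(\zeta)=g(\zeta)=g(h_g(\zeta)), \]
and~(c) is proved.

\medskip

\textbf{Step 4}. By Section~\ref{sec:berk} and~\eqref{eq:extend}, it is enough to show for each $a\in\Cv$ that
$|\zeta-h_g^{-1}(a)|$ is continuous in $(g,\zeta)$. Taking $x=h_g^{-1}(a)$ in~\eqref{eq:lip}, we get
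\[ |h_g^{-1}(a)-h_q^{-1}(a)|=|h_q(x)-h_g(x)|\leq\delta^{-1}\|q-g\|_X , \]
so $g\mapsto h_g^{-1}(a)$ is continuous by Lemma~\ref{lem:local}(b).
The function $(\zeta,b)\mapsto|\zeta-b|$ is continuous on $\PBerk\times\Cv$, since it is continuous in $\zeta$
and satisfies $|\zeta-b|\leq|\zeta-b'|+|b-b'|$. Composing the two proves~(d).
\end{proof}

The theorem is now proved. To identify the image of the Julia set, we follow the closing argument of
\cite{Lee15}. It uses three more standard facts about a rational function $\phi$ of degree $d\geq 2$;
see \cite[Chapters~9, 10]{BR10} or \cite[Chapters~7, 8, 12]{Ben19}.
\begin{itemize}
\item The local degrees $\deg_\xi\phi\in\NN$ add up to $d$ on each fiber of $\phi:\PBerk\to\PBerk$.
They equal $1$ on any disk where $\phi$ is a similarity. If $\xi$ is of type~II, then $\deg_\xi\phi$ is the degree of
the reduction of $B\circ\phi\circ A^{-1}$, where the affine maps $A$ and $B$ send $\xi$ and $\phi(\xi)$, respectively,
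to the Gauss point (the sup-norm on $\calO$).
\item There is a \emph{repelling} fixed point of $\phi$, meaning one of type~I with multiplier of absolute value
greater than $1$, or one of type~II with local degree greater than $1$. (This is due to Rivera-Letelier \cite{RL03}.)
Every such point is in the Julia set.
\item The backward orbit of any point of the Julia set is dense in the Julia set.
\end{itemize}

\begin{proposition}
For every $g\in W$, we have $h_g(\Jf)=\Jg$.
\end{proposition}

\begin{proof}
Write $h=h_g$. We first check that $\deg_{h(\xi)}g=\deg_\xi f$ for $\xi\in\Jf$ of type~I or~II.
If $\xi\in U$, then $h(\xi)\in U$ by~(b), and both degrees are $1$. Otherwise $\xi$ is of type~II, with $h(\xi)=\xi$ and
$g(\xi)=f(\xi)$. For $A$ and $B$ as above, the difference of $B\circ g\circ A^{-1}$ and $B\circ f\circ A^{-1}$ has Gauss norm
$\|g-f\|_\xi/\diam(f(\xi))$. This is less than $1$ by~\eqref{eq:big}, so the two reductions coincide.

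For $\zeta\in\Jf$ of type~I or~II, part~(c) of the theorem gives $h(f^{-1}(\zeta))\subseteq g^{-1}(h(\zeta))$.
The local degrees of $g$ on the smaller set already add up to $d$, so the two sets are equal.

Let $\zeta_0$ be a repelling fixed point of $f$. Then $h(\zeta_0)$ is a fixed point of $g$, and it is also repelling:
in type~II the local degrees agree, and in type~I the two points share a cell, so $|g'(h(\zeta_0))|=|f'(\zeta_0)|$.
By the previous paragraph, $h$ maps the backward orbit of $\zeta_0$ under $f$ onto that of $h(\zeta_0)$ under $g$.
Taking closures finishes the proof.
\end{proof}

\section{An example}\label{sec:ex}

The growth in Lemma~\ref{lem:grow}(b) was only ever used along one orbit at a time.
A map of Benedetto and Lee shows that it need not be uniform, and that $U$ may consist of infinitely many disks.

\begin{example}
Let $\Cv$ have residue characteristic zero, let $0<|c|<1$, and put
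\[ f(z):=z+1+c+\frac{c}{z} . \]
By \cite[Example~7.1]{BL22}, this map satisfies~\eqref{eq:hyp}, and $\infty\in\Ff$.
The fixed point $a=-c/(1+c)$ has $|f'(a)|=|c|^{-1}$, so $a\in\Jf\cap D(0,1)$.
For $|x|\geq 1$, the map $f$ carries $D(x,1)$ isometrically onto $D(x+1,1)$.
Hence, for each $n\in\NN$, there is a point $x_n\in\Jf\cap D(-n,1)$ with $f^n(x_n)=a$.
These points lie in distinct cells, and their orbits never leave $U$.
For each fixed $n$ we have $|(f^k)'(x_n)|\to\infty$ as $k\to\infty$, and yet $|(f^n)'(x_n)|=1$ for all $n$.
\end{example}

\end{document}
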